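\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\occ{\operatorname{occ}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\N{\mathsf N}
\newcommand\sfL{\mathsf L}
\newcommand\sfR{\mathsf R}
\newcommand\bbZ{\mathbb Z}
\newcommand\btau{\boldsymbol\tau}
\newcommand\bpi{\boldsymbol\pi}
\newcommand\ba{\mathbf a}
\newcommand\eps{\varepsilon}
\newcommand\gs{\sigma}
\newcommand\OL{O_{L^*}}

\title[Patterns in tree and forest permutations]
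{A short proof of asymptotic normality for patterns in random tree and
forest permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson proved that the number of occurrences of a fixed pattern in a random
tree permutation, or in a random forest permutation, is asymptotically
normal. We give one short proof for both classes. It includes convergence of
all moments, the centring constants, and the criteria for a positive
asymptotic variance.

We describe an occurrence by its inversions instead of its points. It then
becomes a succession of constant stretches in a random binary word, and the
limit theorems follow from an elementary estimate of cumulants.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

How many times does a fixed pattern occur in a large random permutation from
a given class? For several classes with a simple structure, this number is
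known to be asymptotically normal; see for example \cite{Jmulti}. We consider
two classes introduced by Acan and Hitczenko \cite{AH}.

The \emph{permutation graph} $G_\pi$ of a permutation $\pi$ of $[n]$ has
vertex set $[n]$, and its edges are the inversions of $\pi$, that is, the
pairs $(i,j)$ with $i<j$ and $\pi(i)>\pi(j)$. One calls $\pi$ a \emph{tree
permutation} or a \emph{forest permutation} when $G_\pi$ is a tree or a
forest, respectively. Forest permutations are also known as Boolean
permutations \cite{Tenner}.

Janson \cite{J} proved central limit theorems for pattern counts in both
classes. His proof cuts a forest permutation into its components, and cuts
the code of a tree permutation into its runs. The pieces have random lengths,
so the count is approximated by a $U$-statistic stopped at a renewal time and
conditioned on the total length. For trees, this $U$-statistic is also
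constrained, and its kernel is found by a case analysis. The conclusions are
then drawn from the general theory in \cite{Jrenewal,Jconstrained}.

We reprove these theorems, stated in Section~\ref{S:main}, by a direct
argument that treats the two classes together. The edges of a tree
permutation have a natural linear order (Section~\ref{S:prel}), and in terms
of this order the occurrences of a tree pattern obey a single rule without
exceptional cases (Section~\ref{S:codes}). We then index everything by
position, so there is no stopping time: a random tree permutation is a
sequence of coin tosses, and a random forest permutation needs in addition a
two-state Markov chain (Section~\ref{S:random}). The count is close to an
iterated sum of stationary variables, and Section~\ref{S:clt} shows by the
method of moments that this sum is asymptotically normal. Positivity of the
variance follows from Bessel's inequality (Section~\ref{S:proofs}). No
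renewal theory and no limit theorem for $U$-statistics is used.

\begin{remark}
Several ingredients have earlier sources. The code in Lemma~\ref{L:code} is
due to \cite{AH}; we include a proof in the form that we need.
Lemma~\ref{L:occ} is a counterpart for edges of the insertion rules in
\cite[Section~6]{J}. Our Markov chain generates, one position at a time, the
weights used in \cite[Section~7]{J}, and the deduction of
Theorem~\ref{T:id} from Theorem~\ref{T:forest} is a variant of the one in
\cite{J}. The linearization in Section~\ref{S:clt} is Hoeffding's projection
method \cite{Hoeffding}, in the asymmetric form used in
\cite{Jrenewal,Jconstrained}. Summability of cumulants is a classical route
to normal limits \cite{Brillinger}, and F\'eray \cite{Feray} used cumulants
for the related problem of subwords in a Markovian text.
\end{remark}

\section{Definitions and notation}\label{S:not}

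\subsection{Permutations}
We write $[n]:=\{1,\dots,n\}$, and all intervals of indices consist of
integers. The length of $\pi$ is $|\pi|$. An \emph{occurrence} of $\gs$ in
$\pi$ is a set of $|\gs|$ positions on which the values of $\pi$ are ordered
as in $\gs$, and $\occ_\gs(\pi)$ is the number of such sets. A permutation is
determined by its inversions. Hence a set is an occurrence of $\gs$ exactly
when the subgraph of $G_\pi$ that it induces becomes $G_\gs$ after an
increasing relabelling.

We think of $g$ also as the \emph{gap} between the positions $g$ and $g+1$.
It is a \emph{cut} of $\pi$ if $\pi([g])=[g]$, and a \emph{link} otherwise.
The cuts divide $\pi$ into its \emph{blocks}, and we write
$\pi=\pi_1\oplus\dots\oplus\pi_d$. If $(i,k)$ is an inversion and $i<j<k$,
then so is $(i,j)$ or $(j,k)$; thus the components of $G_\pi$ are intervals.
Since the cuts are the gaps that no inversion spans, these intervals are the
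blocks. In particular, a forest permutation is an arbitrary sum of tree
permutations.

\subsection{Cumulants}
We use the following textbook facts about the joint cumulant
$\kappa(X_1,\dots,X_r)$; see e.g.\ \cite[Section~6.1]{JLR}. It is
multilinear, and it is a fixed polynomial in the moments
$\E\prod_{a\in A}X_a$, $A\subseteq[r]$. It vanishes if the variables split
into two nonempty families that are independent of each other. For $r=1$ it is
the mean, and for $r\ge2$ it is unchanged when constants are added to the
variables. Finally,
\begin{equation}\label{momcum}
\E(X_1\cdots X_r)=\sum_{\mathcal P}\prod_{A\in\mathcal P}\kappa(X_a:a\in A),
\end{equation}
where $\mathcal P$ runs over the partitions of $[r]$. By the method of
moments, if $\E W_n=0$, $\Var W_n\to\gamma^2\ge0$ and all higher cumulants of
$W_n$ tend to $0$, then $W_n\dto\N(0,\gamma^2)$ with convergence of all
moments.

\subsection{Further notation}
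We write $X_n=\OL(a_n)$ if $\|X_n\|_q=O(a_n)$ for each $q<\infty$.
Convergence of all moments includes absolute and central moments. By uniform
integrability, it is equivalent to convergence in distribution together with
the bound $\OL(1)$. Limits are as $n\to\infty$. Implicit constants, and the
constants $c>0$, may depend on the pattern and on the order of the moment or
cumulant considered.

Let $\phi:=(1+\sqrt5)/2$ and $p:=\phi^{-2}$. Then
\begin{equation}\label{p}
1-p=\phi^{-1},\qquad 1-2p=\phi^{-3},\qquad 3p-1=p^2.
\end{equation}

\section{Main results}\label{S:main}

Let $\btau_n$ and $\bpi_n$ be uniformly distributed on the tree permutations
and on the forest permutations of length $n$, respectively. Only forest
permutations can occur in them as patterns. The following are Theorems 3.1,
3.5 and 3.6 of \cite{J}.

\begin{theorem}\label{T:tree}
Fix a forest permutation $\gs$ with blocks $\gs_1,\dots,\gs_d$. There is a
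constant $\gamma^2\ge0$ such that
\begin{equation}
\frac{\occ_\gs(\btau_n)-n^d/d!}{n^{d-1/2}}\dto\N(0,\gamma^2),
\end{equation}
and all moments converge. We have $\gamma^2>0$ if and only if some block has
length at least $3$.
\end{theorem}

\begin{theorem}\label{T:forest}
Fix a forest permutation $\gs$ with blocks $\gs_1,\dots,\gs_d$, of which
$\lambda$ have length $1$, and put
\begin{equation}\label{muforest}
\mu:=5^{-(d-\lambda)/2}\phi^{3d-2\lambda-|\gs|}.
\end{equation}
There is a constant $\gamma^2\ge0$ such that
\begin{equation}
\frac{\occ_\gs(\bpi_n)-\mu n^d/d!}{n^{d-1/2}}\dto\N(0,\gamma^2),
\end{equation}
and all moments converge. We have $\gamma^2>0$ if and only if $\gs$ is not an
identity permutation.
\end{theorem}

\begin{theorem}\label{T:id}
For $d\ge2$ and $\iota_d:=12\cdots d$,
\begin{equation}
\frac{\occ_{\iota_d}(\bpi_n)-\binom nd+\frac{5+\sqrt5}{10\,(d-2)!}\,n^{d-1}}
{n^{d-3/2}}
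\dto\N\Bigl(0,\frac{3\cdot5^{-3/2}}{((d-2)!)^2}\Bigr),
\end{equation}
and all moments converge.
\end{theorem}

The variances in the first two theorems are given by \eqref{gamma} below.

\section{Preliminaries on tree and forest permutations}\label{S:prel}

The \emph{code} of a tree permutation $\tau$ of length $n\ge2$ is the word
$w_2\cdots w_{n-1}$, where $w_i:=\sfL$ if $\tau(i)>i$ and $w_i:=\sfR$
otherwise. (This is the code of \cite{AH,J} with its two constant end letters
removed.)

\begin{lemma}[\cite{AH}]\label{L:code}
For $n\ge2$, the code is a bijection from the tree permutations of length $n$
to $\{\sfL,\sfR\}^{n-2}$. The edges of $G_\tau$ are $e_g=(\ell_g,r_g)$,
$g\in[n-1]$, where $\ell_1=1$, $r_{n-1}=n$ and, for $1<g<n$,
\begin{equation}\label{step}
\begin{aligned}
w_g=\sfL&\implies \ell_{g-1}<\ell_g=g\quad\text{and}\quad r_{g-1}=r_g,\\
w_g=\sfR&\implies \ell_{g-1}=\ell_g\quad\text{and}\quad g=r_{g-1}<r_g.
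\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For any permutation $\tau$ and $g\in[n-1]$, the sets
\[
A_g:=\{i\le g:\tau(i)>g\},\qquad B_g:=\{j>g:\tau(j)\le g\}
\]
have the same size, and every pair in $A_g\times B_g$ is an inversion. Let
$G_\tau$ be a tree. Then these sets are nonempty since $g$ is a link, and
they are singletons $\{\ell_g\}$ and $\{r_g\}$ since there is no $4$-cycle.

Let $1<g<n$. We cannot have $\tau(g)=g$, as $\ell_g,g,r_g$ would then be a
triangle. If $\tau(g)>g$, then $\ell_g=g$; also $r_{g-1}\ne g$, so
$r_{g-1}\in B_g$. If $\tau(g)<g$, then $r_{g-1}=g$; also $\ell_g\ne g$, so
$\ell_g\in A_{g-1}$. This gives \eqref{step}. The $n-1$ edges $e_g$ are thus
distinct, so they are all the edges. By \eqref{step}, the code determines
them, and hence it determines $\tau$.

Conversely, take any word, and put $w_1:=\sfL$ and $w_n:=\sfR$. Let $\tau$ be
the $n$-cycle that visits the $\sfL$-positions in increasing order and then
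the $\sfR$-positions in decreasing order. It moves the former up and the
latter down, and it is increasing on each of these two sets. Hence every
inversion $(i,j)$ has $\tau(i)>i$ and $\tau(j)<j$, and therefore lies in
$A_g\times B_g$ for $g=\max(i,\tau(j))$. The cycle passes each gap once in
each direction, so $|A_g|=|B_g|=1$ for all $g\in[n-1]$. Thus $G_\tau$ is
connected and has at most $n-1$ edges, and $\tau$ is a tree permutation with
the given code.
\end{proof}

Given sequences $\eps\in\{0,1\}^{\bbZ}$ and $w\in\{\sfL,\sfR\}^{\bbZ}$, let
$\Pi_n(\eps,w)$ be the following forest permutation of length $n$. A gap
$g\in[n-1]$ is a link if and only if $\eps_g=1$, and a block $[a,b]$ with
$a<b$ has the code $w_{a+1}\cdots w_{b-1}$. Applying Lemma~\ref{L:code} to
each block, we get one edge $e_g=(\ell_g,r_g)$ for each link $g$. By
\eqref{step},
\begin{equation}\label{reach}
\ell_g\le g<r_g,\qquad w=\sfR\text{ on }(\ell_g,g],\qquad
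w=\sfL\text{ on }(g,r_g).
\end{equation}

\section{Patterns and codes}\label{S:codes}

Let $s=s_1\cdots s_k$ be a word in $\sfL$ and $\sfR$, with $k\ge0$. An
\emph{$s$-chain} in $(\eps,w)$ is a sequence of integers $g_0<\dots<g_k$ such
that
\begin{equation}\label{chain}
\eps=1\text{ on }[g_0,g_k],\qquad
w=s_t\text{ on }(g_{t-1},g_t]\quad(1\le t\le k).
\end{equation}
We call the differences $g_t-g_{t-1}$ its \emph{steps}.

\begin{lemma}\label{L:occ}
Let $\gs$ be a tree permutation of length $k+2$ with code $s$. The occurrences
of $\gs$ in $\Pi_n(\eps,w)$ correspond bijectively to the $s$-chains contained
in $[n-1]$. A chain corresponds to the set of endpoints of
$e_{g_0},\dots,e_{g_k}$.
\end{lemma}

\begin{proof}
Since $G_\gs$ is connected, an occurrence lies in one block, so it suffices to
consider a tree permutation $\tau$. For edges $e=(\ell,r)$ and
$e'=(\ell',r')$, write $e\xrightarrow{\sfL}e'$ if $\ell<\ell'$ and $r=r'$, and
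$e\xrightarrow{\sfR}e'$ if $\ell=\ell'$ and $r<r'$. These relations are
preserved by increasing relabellings. By \eqref{step}, we have
$e_g\xrightarrow{x}e_h$ if and only if $g<h$ and $w=x$ on $(g,h]$. Thus
$g_0,\dots,g_k$ is an $s$-chain if and only if
\begin{equation}\label{arrows}
e_{g_0}\xrightarrow{s_1}e_{g_1}\xrightarrow{s_2}\cdots
\xrightarrow{s_k}e_{g_k}.
\end{equation}
By Lemma~\ref{L:code} applied to $\gs$, the edges of any occurrence of $\gs$
form such a sequence. Conversely, edges as in \eqref{arrows} form a subtree
with $k+2$ vertices, which is induced because $G_\tau$ has no cycle. Its
vertex set is therefore an occurrence of some tree permutation. By
\eqref{step} and \eqref{arrows}, this permutation has code $s$, so it is
$\gs$.
\end{proof}

The \emph{anchor} of such an occurrence is $g_0$. The anchor of an occurrence
of the pattern $1$ is its only position.

\section{Random permutations from random codes}\label{S:random}

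From now on, $w=(w_i)_{i\in\bbZ}$ consists of independent uniformly random
letters, and $\eps$ is independent of $w$. In the \emph{tree case},
$\eps_g=1$ for all $g$. In the \emph{forest case}, $\eps$ is the stationary
Markov chain on $\{0,1\}$ with transition matrix
\begin{equation}
P=\begin{pmatrix}p&1-p\\1-2p&2p\end{pmatrix}.
\end{equation}
By \eqref{p}, its eigenvalues are $1$ and $p^2$. Let $\theta:=\P(\eps_0=1)$
and $\rho:=\P(\eps_1=1\mid\eps_0=1)$. Thus $\theta=\rho=1$ in the tree case,
while in the forest case
\begin{equation}\label{theta}
\theta=\frac1{1+p}=\frac{\phi}{\sqrt5}=\frac{5+\sqrt5}{10},\qquad\rho=2p.
\end{equation}

\begin{lemma}\label{L:unif}
In the tree case, $\Pi_n(\eps,w)$ has the law of $\btau_n$. In the forest
case, its conditional law given $\eps_0=\eps_n=0$ is that of $\bpi_n$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{L:code}. In the forest case, the
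probability that a cut is followed by a prescribed block of length $b$ is $p$
if $b=1$, and
\[
(1-p)(2p)^{b-2}(1-2p)\cdot2^{-(b-2)}=p^b
\]
if $b\ge2$. So, given $\eps_0=0$, the event that $\eps_n=0$ and
$\Pi_n(\eps,w)=\pi$ has probability $p^n$ for every forest permutation $\pi$
of length $n$.
\end{proof}

Fix a forest permutation $\gs$ with blocks $\gs_1,\dots,\gs_d$. We define
\emph{local counts} $Y_j(i)$ for $j\in[d]$ and $i\in\bbZ$. If $|\gs_j|=1$, let
$Y_j(i):=1$. Otherwise, let $s=s_1\cdots s_k$ be the code of $\gs_j$, and let
$Y_j(i)$ be the number of $s$-chains in $(\eps,w)$ with $g_0=i$. The local
counts are jointly stationary in $i$.

A sequence with steps $\ba=(a_1,\dots,a_k)$ is an $s$-chain with probability
$\theta(\rho/2)^{|\ba|}$, where $|\ba|:=a_1+\dots+a_k$. Summing over $\ba$, we
find for $|\gs_j|\ge2$ that
\begin{equation}\label{muj}
\mu_j:=\E Y_j(0)=\theta\Bigl(\frac{\rho}{2-\rho}\Bigr)^{k}=
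\begin{cases}
1&\text{in the tree case},\\
\phi^{3-|\gs_j|}/\sqrt5&\text{in the forest case}.
\end{cases}
\end{equation}
For $|\gs_j|=1$ we have $\mu_j:=1$. Hence $\mu:=\mu_1\cdots\mu_d$ equals $1$
in the tree case, and agrees with \eqref{muforest} in the forest case.

Let $Y_j^{(h)}(i)$ count only the chains with $|\ba|\le h$ (and equal $1$ if
$|\gs_j|=1$). It depends only on $\eps$ and $w$ on $[i,i+h]$. The indicator of
a given chain has $L^q$ norm at most $2^{-|\ba|/q}$, so Minkowski's inequality
gives, for $1\le q<\infty$,
\begin{equation}\label{trunc}
\|Y_j(i)\|_q=O(1),\qquad\|Y_j(i)-Y_j^{(h)}(i)\|_q=O(e^{-ch}).
\end{equation}

We compare the number of occurrences of $\gs$ with
\begin{equation}\label{U}
U_n:=\sum_{1\le i_1<\dots<i_d\le n}Y_1(i_1)\cdots Y_d(i_d).
\end{equation}

\begin{lemma}\label{L:approx}
Let $X_n$ be $\occ_\gs(\btau_n)$ in the tree case and $\occ_\gs(\bpi_n)$ in
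the forest case. There is a coupling such that $X_n=U_n+\OL(n^{d-3/4})$.
\end{lemma}

\begin{proof}
Let $K:=|\gs|$ and $m:=\lceil\log^2n\rceil$, with $n$ large. In the tree case,
put $\eps':=\eps$. In the forest case, let $\eps'$ have the law of $\eps$
given $\eps_0=\eps_n=0$. On $[m,n-m]$, the law of $\eps'$ has density
\[
\frac{P^m(0,x)\,P^m(y,0)}{\P(\eps_0=x)\,P^n(0,0)}=1+O(p^{2m})
\]
with respect to the law of $\eps$, where $x$ and $y$ are the states at $m$ and
$n-m$. We may thus couple $\eps$ and $\eps'$, independently of $w$, so that
they agree on $[m,n-m]$ with probability $1-O(p^{2m})$. By
Lemma~\ref{L:unif}, we may take $X_n=\occ_\gs(\pi)$ with
$\pi:=\Pi_n(\eps',w)$.

Let $\mathcal G$ be the event that this agreement holds and that
$w_1\cdots w_{2n}$ does not contain $m$ consecutive equal letters. Then
$\P(\mathcal G^{\mathrm c})=O(n2^{-m})$, which decays faster than any power of
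$n$. Since $X_n\le n^K$ and $U_n=\OL(n^d)$, the Cauchy--Schwarz inequality
shows that $(X_n-U_n)\boldsymbol1_{\mathcal G^{\mathrm c}}=\OL(1)$.

Assume now that $\mathcal G$ holds. Then all steps of the chains with
$g_0\in[n]$ that we consider are less than $m$. By \eqref{reach}, both
endpoints of an edge $e_g$ of $G_\pi$ are within distance $m$ of $g$. Together
with Lemma~\ref{L:occ}, this gives the following for $i\in[n]$.
\begin{enumerate}
\item[(i)] Both $Y_j(i)$ and the number of occurrences of $\gs_j$ in $\pi$
with anchor $i$ are at most $m^{|\gs_j|}$. They are equal if
$m\le i\le n-(K+1)m$.
\item[(ii)] Each occurrence of $\gs_j$ lies within distance $Km$ of its
anchor, and no inversion joins two positions more than $2m$ apart.
\end{enumerate}
An occurrence of $\gs$ consists of occurrences of $\gs_1,\dots,\gs_d$ that
follow each other from left to right, with no inversions between them.
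Classify the occurrences of $\gs$ by their anchors
$(i_1,\dots,i_d)\in[n]^d$. If any two of $0,i_1,\dots,i_d,n$ differ by more
than $(2K+2)m$, then (i) and (ii) show that this tuple contributes equally to
$X_n$ and to $U_n$. There are $O(mn^{d-1})$ other tuples, and by (i) each
contributes at most $m^K$ to either sum. Hence, on $\mathcal G$,
\[
|X_n-U_n|=O(m^{K+1}n^{d-1})=O(n^{d-3/4}).\qedhere
\]
\end{proof}

\section{Sums of local counts}\label{S:clt}

Put $Z_j(i):=Y_j(i)-\mu_j$.

\begin{lemma}\label{L:cum}
For every $r\ge1$ and $j_1,\dots,j_r\in[d]$,
\begin{equation}\label{cum}
\bigl|\kappa\bigl(Z_{j_1}(i_1),\dots,Z_{j_r}(i_r)\bigr)\bigr|
=O\bigl(e^{-c(\max_a i_a-\min_a i_a)}\bigr).
\end{equation}
Consequently, summing over $(i_1,\dots,i_r)\in[n]^r$,
\begin{align}
\sum\bigl|\kappa\bigl(Z_{j_1}(i_1),\dots,Z_{j_r}(i_r)\bigr)\bigr|&=O(n),
\label{cumsum}\\
\sum\bigl|\E\bigl[Z_{j_1}(i_1)\cdots Z_{j_r}(i_r)\bigr]\bigr|&=O(n^{r/2}).
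\label{momsum}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $F$ depends only on $(\eps,w)$ on $(-\infty,i]$, and $G$ only on
$(\eps,w)$ on $[i+t,\infty)$, where $t\ge1$. Then
\begin{equation}\label{mix}
|\Cov(F,G)|\le p^{2t}\|F\|_2\|G\|_2.
\end{equation}
Indeed, in the tree case $F$ and $G$ are independent. In the forest case, the
Markov property lets us replace $F$ by $\E(F\mid\eps_i)$ and $G$ by
$\E(G\mid\eps_{i+t})$, and $P$ multiplies every centred function on $\{0,1\}$
by $p^2$.

Order the indices so that $i_1\le\dots\le i_r$, and let $t$ be the largest
difference between consecutive ones; thus $t\ge(i_r-i_1)/r$. The cumulants are
bounded by \eqref{trunc}, so we may assume $t\ge2$. Split the variables at
this difference into a left and a right family. Let $F$ be a product of some
of the left variables and $G$ a product of some of the right ones. By
\eqref{trunc} and H\"older's inequality, replacing each $Y_j$ in $F$ by
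$Y_j^{(\lfloor t/2\rfloor)}$ changes $F$ by $O(e^{-ct})$ in $L^2$. Hence
\eqref{mix} gives $\E(FG)=\E F\,\E G+O(e^{-ct})$.

In other words, the moments that determine the cumulant change by
$O(e^{-ct})$ if the right family is replaced by an independent copy. After
this replacement the cumulant is $0$. As it is a fixed polynomial in these
bounded moments, \eqref{cum} follows.

Summing \eqref{cum} gives \eqref{cumsum}. Then \eqref{momsum} follows from
\eqref{momcum}: a partition containing a singleton contributes $0$, and every
other partition has at most $r/2$ parts.
\end{proof}

By \eqref{cum}, we may define a symmetric $d\times d$ matrix $\Gamma$ by
\begin{equation}\label{Gamma}
\Gamma_{jl}:=\sum_{h\in\bbZ}\Cov\bigl(Y_j(0),Y_l(h)\bigr)
=\lim_{n\to\infty}\frac1n
\Cov\Bigl(\sum_{i=1}^nY_j(i),\sum_{i=1}^nY_l(i)\Bigr).
\end{equation}
The second expression shows that $\Gamma$ is positive semidefinite. Define
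also
\begin{equation}\label{gamma}
\beta_j(x):=\frac{\mu}{\mu_j}\,\frac{x^{j-1}(1-x)^{d-j}}{(j-1)!\,(d-j)!},
\qquad
\gamma^2:=\sum_{j,l=1}^d\Gamma_{jl}\int_0^1\beta_j(x)\beta_l(x)\,\mathrm dx.
\end{equation}

\begin{lemma}\label{L:clt}
We have $(U_n-\mu n^d/d!)/n^{d-1/2}\dto\N(0,\gamma^2)$, with convergence of
all moments. Moreover, $\gamma^2>0$ if and only if $\Gamma_{jj}>0$ for some
$j$.
\end{lemma}

\begin{proof}
Substitute $Y_j=\mu_j+Z_j$ in \eqref{U} and expand. This gives
$U_n=\sum_{J\subseteq[d]}V_J$, where $V_J$ collects the terms that contain
$Z_j$ exactly for $j\in J$. First,
$V_\emptyset=\mu\binom nd=\mu n^d/d!+O(n^{d-1})$. In general, $V_J$ is a
linear combination of the products $\prod_{j\in J}Z_j(i_j)$ with coefficients
$O(n^{d-|J|})$. Expanding an even power of $V_J$ and using \eqref{momsum}, we
get $V_J=\OL(n^{d-|J|/2})$, which is $\OL(n^{d-1})$ when $|J|\ge2$. Finally,
the coefficient of $Z_j(i)$ in $V_{\{j\}}$ is
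\[
\frac{\mu}{\mu_j}\binom{i-1}{j-1}\binom{n-i}{d-j}
=n^{d-1}\beta_j(i/n)+O(n^{d-2}).
\]
Consequently,
\begin{equation}\label{W}
\frac{U_n-\mu n^d/d!}{n^{d-1/2}}=W_n+\OL(n^{-1/2}),\qquad
W_n:=\frac1{\sqrt n}\sum_{i=1}^n\sum_{j=1}^d\beta_j(i/n)Z_j(i).
\end{equation}
We have $\E W_n=0$. By \eqref{cumsum}, the $r$th cumulant of $W_n$ is
$O(n^{1-r/2})$, which tends to $0$ for $r\ge3$. Furthermore,
\[
\Var W_n=\sum_{j,l}\sum_{h\in\bbZ}\Cov\bigl(Y_j(0),Y_l(h)\bigr)\cdot
\frac1n\sum_{i:\ i,\,i+h\in[n]}
\beta_j\Bigl(\frac in\Bigr)\beta_l\Bigl(\frac{i+h}n\Bigr)
\longrightarrow\gamma^2,
\]
by convergence of Riemann sums and dominated convergence. The method of
moments proves the first claim.

Since $\Gamma$ is positive semidefinite, $\gamma^2=0$ if and only if
$\Gamma\beta(x)=0$ for all $x\in[0,1]$, where
$\beta:=(\beta_1,\dots,\beta_d)^{\mathsf T}$. The polynomials $\beta_j$ vanish
to different orders at $0$, so they are linearly independent. Hence
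$\gamma^2=0$ if and only if $\Gamma=0$, which holds if and only if the
diagonal of $\Gamma$ vanishes.
\end{proof}

\section{Patterns in a random tree or forest permutation}\label{S:proofs}

It remains to decide when $\Gamma_{jj}>0$. If $|\gs_j|=1$, then $Y_j(i)=1$ and
$\Gamma_{jj}=0$. If $|\gs_j|=2$, then $\gs_j=21$ and $Y_j(i)=\eps_i$. So
$\Gamma_{jj}=0$ in the tree case, while in the forest case
\begin{equation}\label{G21}
\Gamma_{jj}=\theta(1-\theta)\sum_{h\in\bbZ}p^{2|h|}
=\frac15\cdot\frac{1+p^2}{1-p^2}=3\cdot5^{-3/2}.
\end{equation}

\begin{lemma}\label{L:pos}
If $|\gs_j|\ge3$, then $\Gamma_{jj}>0$ in both cases.
\end{lemma}

\begin{proof}
Let $s=s_1\cdots s_k$ be the code of $\gs_j$, so $k\ge1$. The sum
$S:=\sum_{i=1}^nY_j(i)$ counts the $s$-chains with $g_0\in[n]$. Choose $M$ so
large that, with $H:=2M+k$, we have $(M+1)^2\ge2kH+1$. Let $v$ be the word of
length $H$ consisting of $M$ copies of $s_1$, then $s$, and then $M$ copies of
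$s_k$. Consider the $\lfloor n/H\rfloor-1$ disjoint windows
$I=(u,u+H]\subseteq[n]$ with $u=H,2H,\dots$. Write $w_I$ for the letters in
$I$, and put
\[
D_I:=\E(S\mid\eps,w_I)-\E(S\mid\eps).
\]
Given $\eps$, the $D_I$ are independent and centred. They are thus orthogonal,
and $\Cov(S,D_I)=\E D_I^2$. Bessel's inequality gives
$\Var S\ge\sum_I\E D_I^2$.

Let $T$ be the number of chains counted by $S$ for which $(g_0,g_k]$ meets
$I$. Since $S-T$ does not depend on $w_I$,
\[
D_I=\E(T\mid\eps,w_I)-\E(T\mid\eps).
\]
Given $\eps$, the expected number of chains for which $(g_0,g_k]$ contains a
given position is at most $\sum_{\ba}|\ba|2^{-|\ba|}=2k$. Hence
$\E(T\mid\eps)\le2kH$. On the other hand, if $\eps=1$ on $[u,u+H]$ and
$w_I=v$, then $T\ge(M+1)^2$: we may take $g_t=u+M+t$ for $0<t<k$, and choose
$g_0\in[u,u+M]$ and $g_k\in[u+M+k,u+H]$ freely. So $D_I\ge1$ on this event,
which has probability $\theta(\rho/2)^H$. By \eqref{Gamma},
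$\Gamma_{jj}\ge\theta(\rho/2)^H/H>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:tree} and \ref{T:forest}]
The limits, with all moments, follow from Lemmas \ref{L:approx} and
\ref{L:clt}, and the value of $\mu$ was found after \eqref{muj}. We have just
shown that $\Gamma_{jj}>0$ exactly when $|\gs_j|\ge3$ in the tree case, and
exactly when $|\gs_j|\ge2$ in the forest case. The criteria for $\gamma^2>0$
now follow from Lemma~\ref{L:clt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:id}]
For a set $I$ of $d$ positions, let $e(I)$ be the number of inversions of
$\bpi_n$ within $I$. Summing $1-e(I)$ over all such sets gives
\[
\occ_{\iota_d}(\bpi_n)=\binom nd-\binom{n-2}{d-2}\occ_{21}(\bpi_n)
+\sum_{I:\,e(I)\ge2}\bigl(e(I)-1\bigr).
\]
A set with $e(I)\ge2$ is an occurrence of a forest permutation with at most
$d-2$ blocks, so the last sum is $\OL(n^{d-2})$ by Theorem~\ref{T:forest}.
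Since $\occ_{21}(\bpi_n)\le n$, we obtain
\[
\frac{\occ_{\iota_d}(\bpi_n)-\binom nd+\theta n^{d-1}/(d-2)!}{n^{d-3/2}}
=-\frac{\occ_{21}(\bpi_n)-\theta n}{(d-2)!\,\sqrt n}+\OL(n^{-1/2}).
\]
Now apply Theorem~\ref{T:forest} to the pattern $21$. For this pattern
$\mu=\theta$ is given by \eqref{theta}, and $\gamma^2$ by \eqref{G21}.
\end{proof}

\begin{remark}
The limits hold jointly for finitely many patterns, as in
\cite[Remark~3.7]{J}. The coupling in Lemma~\ref{L:approx} does not depend on
the pattern, and the argument for $W_n$ applies to any linear combination of
the corresponding sums \eqref{W}.
\end{remark}

\begin{remark}
Problem~3.4 in \cite{J} asks why $\E\occ_\gs(\btau_n)$ is the same for all
tree permutations $\gs$ of a given length, and why it is asymptotic to $n$ for
every length. Lemma~\ref{L:occ} explains both facts. Whatever $s$ is, a given
sequence $g_0<\dots<g_k$ is an $s$-chain for exactly one choice of the letters
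on $(g_0,g_k]$. Each step therefore contributes a factor
$\frac12+\frac14+\dots=1$ to the mean of the local count.
\end{remark}

\begin{example}
Consider the tree case and $\gs=231$, whose code is $\sfL$. Then
$Y(i):=Y_1(i)$ is the number of consecutive letters $\sfL$ directly after the
gap $i$, and $\Var Y(i)=2$. For $h\ge1$,
\[
Y(0)=\min(Y(0),h)+\boldsymbol1\{Y(0)\ge h\}\,Y(h),
\]
so $\Cov(Y(0),Y(h))=2\cdot2^{-h}$. Thus $\gamma^2=6$, in agreement with
\cite[Table~1]{J}. For $\gs=1\oplus1\oplus231$, formula \eqref{gamma} then
gives $\gamma^2=6\int_0^1(x^2/2)^2\,\mathrm dx=3/10$. In particular, the
variance in Theorem~\ref{T:tree} need not be an integer, which answers the
second question in \cite[Problem~12.5]{J}.
\end{example}

\end{document}
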